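\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\con}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\H}{\mathsf{H}}

\title{A short proof of the characterization of strong computable type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compact space has strong computable type if, relative to any oracle, its semicomputable copies are all computable. Amir and Hoyrup characterized this notion by minimality for $\Pi^0_1$ properties, and showed that these properties can be assembled into a $\Sigma^0_2$ topological invariant. In this article we give a short self-contained proof of their characterization, which produces the same invariant.

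The proof applies the Baire category theorem once, to embeddings and enumerations together. It needs neither Selman's theorem nor any manipulation of small deformations. We also give direct proofs of their two other main results: computable type does not depend on the class of ambient spaces, and the existence of a non-extendable or non-null-homotopic map to a compact ANR is a $\Sigma^0_2$ invariant.
\end{abstract}

\section{Introduction}

A program can describe a compact set from the outside, by listing the finite unions of balls that cover it, and from the inside, by listing the balls that meet it. The set is \emph{semicomputable} if the first list can be produced, and \emph{computable} if both can. The two notions differ: the segment $[0,r]$ is semicomputable as soon as $r$ can be computably approximated from above, even if $r$ is not computable.

The shape of a set sometimes closes this gap. Miller \cite{Mil02} showed that a semicomputable topological sphere in a Euclidean space is computable, and Iljazovi\'c \cite{Ilj13} extended this to closed manifolds. Such spaces are said to have \emph{computable type}. The notion also applies to pairs, such as a ball with its bounding sphere, and the finite simplicial pairs that have it were identified in \cite{AH22}. Amir and Hoyrup \cite{AH} introduced its relativized version, \emph{strong computable type}, and explained it in terms of descriptive complexity in the hyperspace of the Hilbert cube.

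The purpose of this article is to simplify the proof of their characterization. The theorems below are theirs, and our contribution lies in the arguments.

\subsection{Summary of the main results}

The central result combines Theorems 4.7 and 4.11 of \cite{AH}.

\begin{thmintro}[Theorem \ref{thm_main}]
A pair has strong computable type if and only if each of its copies is minimal for some $\Pi^0_1$ property. These properties can be taken from a uniform sequence whose union is a $\Sigma^0_2$ topological invariant.
\end{thmintro}

In particular, a pair that is minimal for a $\Sigma^0_2$ invariant has strong computable type (Corollary \ref{cor_sigma2}).

The proof in \cite{AH}, which is the only one we know, has three stages. Selman's theorem \cite{Sel71} provides a machine for each copy, and the machine is converted into a $\Pi^0_1$ property. A category argument on embeddings then finds one property that serves many copies. Finally this property is carried to every copy, using a computable dense sequence of injections of the Hilbert cube and estimates on compositions and inverses of small deformations. We make two changes.
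\begin{itemize}
\item Selman's theorem is itself proved by a category argument, on the enumerations of a set. We apply Baire's theorem to the space of embeddings equipped with an enumeration. This single application replaces the first two stages, including the proof of Selman's theorem.
\item We index the properties by balls in a space of functions. The embedding found in the first step lies in such a ball, so it can be used as it is, and minimality is checked by restricting it to subpairs. No injective approximations and no estimates are needed.
\end{itemize}

The two other theorems announced in the introduction of \cite{AH} also have direct proofs, which are independent of the characterization.

\begin{thmintro}[Theorems \ref{thm_hilbert} and \ref{thm_anr}]
The Hilbert cube, the computable metric spaces and the computably Hausdorff spaces give the same notion of computable type. For a compact ANR $S$, for instance a sphere, having a non-extendable map to $S$ and having a non-null-homotopic map to $S$ are $\Sigma^0_2$ invariants.
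\end{thmintro}

Several ingredients come from earlier work. The property attached to a machine is essentially that of \cite{AH}, where it is related to Jeandel's work on enumeration reducibility \cite{Jea17}. The use of category on embeddings, the invariant $\P^*$ and the passage from minimality back to computability are also from \cite{AH}. Indexing by basic open sets is modelled on the local form of Vaught's transform \cite{Vau74}. Obtaining uniformity from a generic presentation is a classical method of computable structure theory \cite{AKMS89,Chi90}. An effective form of Baire's theorem is applied to computable type in \cite{AH24}, to build non-computable copies.

Section \ref{sec_background} contains the definitions and two standard density facts. The characterization is proved in Section \ref{sec_sct}. Sections \ref{sec_hilbert} and \ref{sec_anr} treat the ambient spaces and the two families of invariants.

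\section{Background on computable topology}\label{sec_background}

\subsection{Pairs and their properties}

Let $Q=[0,1]^\N$ be the Hilbert cube, with the metric $d(x,y)=\sum_i2^{-i}|x_i-y_i|$. A \textbf{rational ball} $D$ is an open ball of rational radius whose center has rational coordinates, almost all zero. We write $\overline D$ for the corresponding closed ball. A subset of $Q$ is \textbf{effectively open} if it is a computably enumerable (c.e.) union of rational balls.

Every compact metrizable space embeds in $Q$, so we take a \textbf{pair} $(X,A)$ to consist of compact sets $A\subseteq X\subseteq Q$. For a continuous $f:X\to Q$ we write $f(X,A)=(f(X),f(A))$. When $f$ is injective, this pair is a \textbf{copy} of $(X,A)$. A pair $(Y,B)$ is a \textbf{subpair} of $(X,A)$ if $Y\subseteq X$ and $B\subseteq A$, and a \textbf{proper} one if moreover $Y\neq X$.

A \textbf{property} is a set $\P$ of pairs. It is an \textbf{invariant} if it contains all copies of its members. A pair is \textbf{$\P$-minimal} if it belongs to $\P$ and none of its proper subpairs does.

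The \textbf{upper Vietoris topology} on pairs has the basis
\[
N_k=\{(Y,B):Y\subseteq U_k\text{ and }B\subseteq V_k\},
\]
where $(U_k,V_k)_{k\in\N}$ effectively lists all choices of two finite unions of rational balls. A property is $\Sigma^0_1$ if it is a c.e.\ union of sets $N_k$, and $\Pi^0_1$ if its complement is $\Sigma^0_1$. It is $\Sigma^0_2$ if it has the form $\bigcup_n\U_n\setminus\V_n$ with $\U_n,\V_n$ uniformly $\Sigma^0_1$. The following facts are immediate from the definitions and compactness.

\begin{fact}\label{fact_basic}
\leavevmode
\begin{enumerate}
\item An open property contains all subpairs of its members.
\item If $U,V\subseteq Q$ are effectively open, then $\{(Y,B):Y\subseteq U,\ B\subseteq V\}$ is $\Sigma^0_1$, uniformly. Consequently $\Sigma^0_1$ properties are uniformly closed under finite intersections.
\end{enumerate}
\end{fact}

A \textbf{name} of $(Y,B)$ is a sequence $\alpha\in\N^\N$ whose range is $\{k:(Y,B)\in N_k\}$. For a finite sequence $\sigma$, let $N_\sigma$ be the intersection of the $N_k$ for $k$ occurring in $\sigma$. Thus $\sigma$ extends to a name of $(Y,B)$ exactly when $(Y,B)\in N_\sigma$. A pair is \textbf{semicomputable} relative to an oracle if the oracle computes one of its names.

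\begin{defn}
A pair $(X,A)$ has \textbf{strong computable type} if for every oracle $O$ and every copy $(Y,B)$ that is semicomputable relative to $O$, the set of rational balls meeting $Y$ is c.e.\ relative to $O$. It has \textbf{computable type} if this holds for the empty oracle.
\end{defn}

\subsection{Spaces of functions}

For a compact $X\subseteq Q$, let $\con(X)$ be the space of continuous functions $X\to Q$, with the complete metric $\rho_X(f,g)=\sup_{x\in X}d(f(x),g(x))$. For a fixed pair $(X,A)$, the map $f\mapsto f(X,A)$ is continuous.

\begin{lem}\label{lem_dense}
\leavevmode
\begin{enumerate}
\item The injective functions form a dense $G_\delta$ subset of $\con(X)$.
\item There is a computable sequence of functions $\phi_i:Q\to Q$ whose restrictions are dense in $\con(X)$, for every compact $X\subseteq Q$.
\end{enumerate}
\end{lem}

\begin{proof}
The injective maps $x\mapsto(f(x)_0,\ldots,f(x)_n,x_0,x_1,\ldots)$ converge to $f$. For each $m\geq1$, the condition that $f(x)\neq f(y)$ whenever $d(x,y)\geq 1/m$ is open by compactness. This proves the first item.

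For the second, list the functions in which finitely many coordinates are rational polynomials truncated to $[0,1]$ and the others are zero. The Stone--Weierstrass theorem gives density.
\end{proof}

We use Baire's theorem in the following form \cite[Theorems 3.11 and 8.4]{Kec95}: if a non-empty $G_\delta$ subspace of a complete metric space is covered by countably many sets, then one of them is dense in some non-empty open part of that subspace.

\section{Strong computable type}\label{sec_sct}

\subsection{The characterization}

We first describe the invariant.

\begin{defn}
For a property $\P$, let $\P^*$ be the set of pairs $(Y,B)$ such that $\{f\in\con(Y):f(Y,B)\in\P\}$ has non-empty interior.
\end{defn}

A homeomorphism of pairs induces an isometry between the spaces of functions, so $\P^*$ is an invariant. It is the invariant of \cite[Definition 4.16]{AH}, because a non-empty interior contains a ball centered at an embedding.

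\begin{thm}\label{thm_main}
For a pair $(X,A)$, the following conditions are equivalent:
\begin{enumerate}
\item $(X,A)$ has strong computable type.
\item There are a $\Pi^0_1$ property $\P$ and an injective $h\in\con(X)$ such that $h(X,A)$ is $\P$-minimal and $f(X,A)\in\P$ for all $f$ in a neighborhood of $h$.
\item There are uniformly $\Pi^0_1$ properties $\P_n$, whose union is an invariant, such that each copy of $(X,A)$ is $\P_n$-minimal for some $n$.
\item Each copy of $(X,A)$ is minimal for some $\Pi^0_1$ property.
\end{enumerate}
Moreover, if $\P$ is as in 2, then the $\Sigma^0_2$ invariant $\bigcup_n\P_n$ in 3 can be taken to be $\P^*$.
\end{thm}

The idea is to find one machine that is correct on a somewhere dense set of named copies. If this machine outputs a ball whose closure misses the set, the error persists on an open set of inputs. So it makes no such error in that region, and $\P$ will record this fact.

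\begin{proof}
$1\Rightarrow2$. Let
\[
\Omega=\{(f,\alpha)\in\con(X)\times\N^\N: f\text{ is injective and }\alpha\text{ is a name of }f(X,A)\}.
\]
For each $k$, the conditions ``$f(X,A)\in N_k$'' and ``$k$ occurs in $\alpha$'' are open, so their equivalence is $G_\delta$. By Lemma \ref{lem_dense}, $\Omega$ is a non-empty $G_\delta$ set.

Call a machine \emph{correct} at $(f,\alpha)\in\Omega$ if, with oracle $\alpha$, it enumerates exactly the rational balls meeting $f(X)$. By condition 1, some machine is correct at each point of $\Omega$. Baire's theorem gives a machine $M$, an open set $G\subseteq\con(X)$ and a finite sequence $\sigma$ such that
\[
\Omega'=\{(f,\alpha)\in\Omega:f\in G\text{ and }\alpha\text{ extends }\sigma\}
\]
is non-empty and $M$ is correct on a dense subset of $\Omega'$.

Let $\P$ consist of the pairs $(Y,B)$ for which there is no finite extension $\tau$ of $\sigma$ and no rational ball $D$ such that
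\begin{equation}\label{eq_error}
M\text{ outputs }D\text{ after reading only }\tau,\qquad (Y,B)\in N_\tau,\qquad Y\subseteq Q\setminus\overline D.
\end{equation}
The first condition is c.e.\ and the other two are uniformly $\Sigma^0_1$, so $\P$ is $\Pi^0_1$.

We show that $f(X,A)\in\P$ for every $f\in G$. Otherwise there are $\tau$ and $D$ for which the open set $G'=\{f\in G:f(X,A)\text{ satisfies \eqref{eq_error}}\}$ is non-empty. It contains an injective $f$, and $\tau$ extends to a name of $f(X,A)$. The points $(f,\alpha)\in\Omega$ with $f\in G'$ and $\alpha$ extending $\tau$ therefore form a non-empty open subset of $\Omega'$. At each of them $M$ outputs $D$, which misses $f(X)$. This contradicts the choice of $M$.

Now take $(h,\alpha)\in\Omega'$ at which $M$ is correct, and let $(Y,B)$ be a proper subpair of $h(X,A)$. Some rational ball $D$ meets $h(X)$ and satisfies $\overline D\cap Y=\emptyset$. The machine outputs $D$ after reading a prefix $\tau$ of $\alpha$, which we may take longer than $\sigma$. As $N_\tau$ contains $h(X,A)$, it contains the subpair $(Y,B)$. So \eqref{eq_error} holds and $(Y,B)\notin\P$. Hence $h(X,A)$ is $\P$-minimal.

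\medskip
$2\Rightarrow3$. For $i\in\N$ and rational $\epsilon>0$, let
\[
\P_{i,\epsilon}=\{(Y,B):f(Y,B)\in\P\text{ for all }f\in\con(Y)\text{ with }\rho_Y(f,\phi_i)<\epsilon\}.
\]
The balls $\{f:\rho_Y(f,\phi_i)<\epsilon\}$ form a basis of $\con(Y)$, so $\bigcup_{i,\epsilon}\P_{i,\epsilon}=\P^*$.

The functions in such a ball with $f(Y,B)\notin\P$ form an open set. By density,
\[
(Y,B)\notin\P_{i,\epsilon}\iff\exists j,\ \rho_Y(\phi_j,\phi_i)<\epsilon\text{ and }\phi_j(Y,B)\notin\P.
\]
The first condition on the right says that $Y\subseteq\{x:d(\phi_j(x),\phi_i(x))<\epsilon\}$. The second says that $Y\subseteq\phi_j^{-1}(U_k)$ and $B\subseteq\phi_j^{-1}(V_k)$ for some $k$ in a fixed c.e.\ set. By Fact \ref{fact_basic}, the $\P_{i,\epsilon}$ are uniformly $\Pi^0_1$.

Let $(Y,B)$ be a copy of $(X,A)$, and let $g\in\con(Y)$ be a homeomorphism $(Y,B)\to(X,A)$ followed by $h$. Then $g(Y,B)=h(X,A)$, and $f(Y,B)\in\P$ for all $f$ in a neighborhood of $g$. Choose $i,\epsilon$ so that the corresponding ball contains $g$ and lies in this neighborhood. Then $(Y,B)\in\P_{i,\epsilon}$. If $(Y',B')$ is a proper subpair of $(Y,B)$, then $\rho_{Y'}(g,\phi_i)<\epsilon$, and $g(Y',B')\notin\P$ because it is a proper subpair of $h(X,A)$. Hence $(Y',B')\notin\P_{i,\epsilon}$, and $(Y,B)$ is $\P_{i,\epsilon}$-minimal.

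\medskip
$3\Rightarrow4$ is clear.

\medskip
$4\Rightarrow1$. Let a copy $(Y,B)$ be minimal for a $\Pi^0_1$ property $\P$. A rational ball $D$ meets $Y$ if and only if $(Y\setminus D,B\setminus D)\notin\P$. This means that $Y\subseteq U_k\cup D$ and $B\subseteq V_k\cup D$ for some $k$ in a fixed c.e.\ set, which is c.e.\ relative to any name of $(Y,B)$.
\end{proof}

\begin{rem}
Theorem 4.11 of \cite{AH} is the equivalence $1\Leftrightarrow3$, with no requirement on the invariant. In that form, 3 follows from 4 in one line: list all the $\Pi^0_1$ properties, and observe that their union is the set of all pairs, which is an invariant. The proof in \cite{AH} gives more than this, namely the invariant $\P^*$ and condition 2, from which the topological criteria of that article are derived. We have kept both in Theorem \ref{thm_main} so that nothing is lost.
\end{rem}

\subsection{Minimality for an invariant}

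The sufficient condition of \cite[Theorem 4.8]{AH} follows by the argument given there.

\begin{cor}\label{cor_sigma2}
A pair that is minimal for a $\Sigma^0_2$ invariant has strong computable type.
\end{cor}

\begin{proof}
Each copy $(Y,B)$ is also minimal for the invariant, and lies in a subset $\U\setminus\V$ of the invariant, with $\U,\V$ both $\Sigma^0_1$. Its proper subpairs lie in $\U$ and not in the invariant, so they lie in $\V$. Thus $(Y,B)$ is minimal for the complement of $\V$, and condition 4 holds.
\end{proof}

\section{Computable type and the ambient space}\label{sec_hilbert}

A \textbf{computable $T_0$-space} $Z$ comes with a numbered basis $(W_i)_{i\in\N}$ such that $W_i\cap W_j$ is effectively open (a c.e.\ union of basic sets), uniformly in $i,j$. It is \textbf{computably Hausdorff} if the complement of the diagonal is $\bigcup_{(i,j)\in\D}W_i\times W_j$ for a c.e.\ set $\D$. A compact $Y\subseteq Z$ is \textbf{semicomputable} if its finite covers by basic sets are c.e., and \textbf{computable} if in addition the basic sets meeting it are c.e. A pair has \textbf{computable type on} a class of spaces if, for each copy $(Y,B)$ in one of these spaces with $Y$ and $B$ semicomputable, $Y$ is computable.

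\begin{thm}[{\cite[Theorem 3.4]{AH}}]\label{thm_hilbert}
Computable type on $Q$, on computable metric spaces and on computably Hausdorff spaces are equivalent.
\end{thm}

The proof in \cite{AH} establishes computable regularity, applies Schr\"oder's metrization theorem \cite{Sch98} and computes the inverse of the resulting embedding. We only need Urysohn's dyadic construction, whose effective form is also due to Schr\"oder. In the compact case it can be carried out directly, by exhaustive search.

Fix a semicomputable set $Y$ in a computably Hausdorff space. An \textbf{elementary set} is a finite union of finite intersections of basic sets, given by such an expression. A \textbf{cover} is an ordered pair $(U,V)$ of elementary sets with $Y\subseteq U\cup V$. The set of covers is c.e.

\begin{lem}\label{lem_urysohn}
From a cover $(U,V)$ one can compute a function $g:Y\to[0,1]$ equal to $0$ on $Y\setminus U$ and to $1$ on $Y\setminus V$.
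\end{lem}

\begin{proof}
Call elementary sets $L,R$ \emph{separated} if, for each intersection occurring in $L$ and each one occurring in $R$, the first has a factor $W_i$ and the second a factor $W_j$ with $(i,j)\in\D$. This relation is c.e.\ and implies $L\cap R=\emptyset$.

Every cover $(U,V)$ can be \emph{split}: there are separated sets $L,R$ such that $(U,L)$ and $(R,V)$ are covers. Indeed, the compact set $(Y\setminus U)\times(Y\setminus V)$ misses the diagonal, so finitely many rectangles $W_i\times W_j$ with $(i,j)\in\D$ cover it. For each $y\in Y\setminus U$, intersect the first sides of these rectangles that contain $y$. Let $L$ be the union of the finitely many sets so obtained. Define $R$ likewise from $Y\setminus V$ and the second sides. A splitting therefore exists, and we can find one by search.

Put $R_0=U$, $L_1=V$ and $L_0=R_1=\emptyset$. Inductively, if $a<b$ are consecutive multiples of $2^{-n}$ in $[0,1]$, split the cover $(R_a,L_b)$ to define $L_r,R_r$ at $r=(a+b)/2$. Intersect all these sets with $Y$. As $L_r\cap R_r=\emptyset$ for all $r$, the equality $R_a\cup L_b=Y$ gives $L_a\subseteq L_b$ and $R_b\subseteq R_a$. So $L_r$ increases with $r$, $R_r$ decreases, and $R_r\cup L_s=Y$ whenever $r<s$. It follows that
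\[
g(y):=\sup\{r:y\in R_r\}=\inf\{r:y\in L_r\},
\]
with $\sup\emptyset=0$ and $\inf\emptyset=1$. The first expression approximates $g(y)$ from below and the second from above, so $g$ is computable. They also give the required values on $Y\setminus R_0$ and $Y\setminus L_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_hilbert}]
The cube is a computable metric space, and such spaces are computably Hausdorff. So it suffices to consider a pair with computable type on $Q$ and a copy $(Y,B)$ in a computably Hausdorff space, with $Y$ and $B$ semicomputable.

Enumerate the covers of $Y$, let $g_n$ be the function associated with the $n$th one, and let $h=(g_n)_{n\in\N}:Y\to Q$. Let $I_i$ be the decidable set of $n$ such that the first entry of the $n$th cover is the expression $W_i$. If $n\in I_i$, then $g_n$ vanishes outside $W_i$. If $y\in Y\cap W_i$, then $g_n(y)=1$ for some $n\in I_i$, because finitely many basic sets avoiding $y$ cover $Y\setminus W_i$.

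Hence the computable function $h$ is injective, and $h(Y,B)$ is a semicomputable copy in $Q$. By assumption $h(Y)$ is computable. Finally, $W_i$ meets $Y$ if and only if $h(Y)$ meets $\{x\in Q:x_n>0\}$ for some $n\in I_i$, which is a c.e.\ condition.
\end{proof}

\section{Two families of \texorpdfstring{$\Sigma^0_2$}{Sigma02} invariants}\label{sec_anr}

Let $S\subseteq Q$ be a non-empty compact \textbf{absolute neighborhood retract} (ANR), so that $S$ is a retract of an open subset of $Q$. A pair $(X,A)$ is in $\E(S)$ if some continuous map $A\to S$ has no continuous extension $X\to S$. A compact set $X$ is in $\H(S)$ if some continuous map $X\to S$ is not null-homotopic. The $n$-sphere gives the invariants $\E_n$ and $\H_n$ of \cite{AH}.

\begin{thm}[{\cite[Corollaries 6.11 and 6.13]{AH}}]\label{thm_anr}
The invariants $\E(S)$ and $\H(S)$ are $\Sigma^0_2$.
\end{thm}

The proof in \cite{AH} builds a numbering of homotopy classes and uses Borsuk's homotopy extension theorem. We keep only the cut-off argument behind the latter, and apply it to line segments in $Q$.

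By compactness there is a retraction $r:U\to S$, where $U\supseteq S$ is a finite union of rational balls. There is also a finite union of rational balls $V$ with $S\subseteq V\subseteq U$ such that the segment $[y,r(y)]$ lies in $U$ for all $y\in V$. Say that $p,q\in\con(X)$ are \textbf{linked on $A$} if $[p(a),q(a)]\subseteq U$ for all $a\in A$. This condition is open in $(p,q)$.

\begin{lem}\label{lem_cutoff}
If $p,q\in\con(X)$ are linked on $A$ and $q(X)\subseteq U$, then $p|_A$ has a continuous extension $X\to U$.
\end{lem}

\begin{proof}
The set $W=\{x\in X:[p(x),q(x)]\subseteq U\}$ is open in $X$ and contains $A$. Choose a continuous $\lambda:X\to[0,1]$ equal to $1$ on $A$ and to $0$ outside $W$, and take $\lambda p+(1-\lambda)q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_anr}]
Let $\U_i$ be the property $\phi_i(A)\subseteq V$. Let $\V_i$ be the property that some $\phi_j$ maps $X$ into $U$ and is linked to $\phi_i$ on $A$. The sets $\{x:[\phi_i(x),\phi_j(x)]\subseteq U\}$ are uniformly effectively open, by effective compactness of $[0,1]$. So $\U_i$ and $\V_i$ are uniformly $\Sigma^0_1$. We show that $\E(S)=\bigcup_i\U_i\setminus\V_i$.

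Suppose that $(X,A)\in\U_i$ and $(X,A)\notin\E(S)$. Then $r\circ\phi_i|_A$ extends to a map $F:X\to S$, which is linked to $\phi_i$ on $A$ by the choice of $V$. Any $\phi_j$ close enough to $F$ shows that $(X,A)\in\V_i$.

Conversely, suppose that $(X,A)$ lies in no $\U_i\setminus\V_i$, and let $f:A\to S$ be continuous. Extend $f$ to $p\in\con(X)$ by Tietze's theorem. Any $\phi_i$ close enough to $p$ maps $A$ into $V$ and is linked to $p$ on $A$. For such an $i$ we have $(X,A)\in\V_i$, so Lemma \ref{lem_cutoff} extends $\phi_i|_A$ to a map $q:X\to U$. As $p$ and $q$ are linked on $A$, the lemma now extends $f$ to a map $X\to U$. Composing with $r$ gives an extension $X\to S$. Hence $(X,A)\notin\E(S)$.

A map is null-homotopic exactly when it extends to the cone. So $X\in\H(S)$ if and only if
\[
\big(\{(t,tx):t\in[0,1],\,x\in X\},\ \{1\}\times X\big)\in\E(S),
\]
where $[0,1]\times Q$ is identified with $Q$. The cone lies in an effectively open set $W$ if and only if $X$ lies in the effectively open set $\{x:\forall t\in[0,1],\ (t,tx)\in W\}$, and similarly for its base. Thus each $\Sigma^0_1$ condition on this pair is uniformly a $\Sigma^0_1$ condition on $X$, and $\H(S)$ is $\Sigma^0_2$.
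\end{proof}

\end{document}
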